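\documentclass[a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\def\dom{{\rm dom}}
\def\OL{\mathcal{O}_L}
\def\kb{\overline{k}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}
\title[Connected components of affine Deligne-Lusztig varieties]{A short proof of Viehmann's theorem on connected components of closed affine Deligne-Lusztig varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Viehmann's description of the connected components of closed affine Deligne-Lusztig varieties for split groups. One contraction moves every point to a translate of a torus fixed point. The fixed points are then joined by projective lines coming from parahoric subgroups, and the Poincar\'e-Birkhoff-Witt theorem shows that there are enough such lines. All root systems are treated at once.
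\end{abstract}
\maketitle

\section{Introduction}
Fix a finite field $k$ of cardinality $q$ with algebraic closure $\kb$. Put $F=k((t))$ and $L=\kb((t))$, with rings of integers $\mathcal{O}_F$ and $\OL$. Raising coefficients to the $q$th power defines an automorphism $\sigma$ of $L$ with fixed field $F$.

Throughout, $G\supseteq B\supseteq A$ are a split connected reductive group over $\mathcal{O}_F$, a Borel subgroup and a split maximal torus. Being split, they are defined over $k$. We write $\Phi\supseteq\Phi^+\supseteq\Delta$ for the sets of roots, positive roots and simple roots, and $W$ for the Weyl group. Fix a dominant $\mu\in X_*(A)$ and set
$$\Sigma=\{\lambda\in X_*(A)\mid \mu-\lambda_{\dom}\text{ is a sum of positive coroots}\},$$
where $\lambda_{\dom}$ is the dominant $W$-conjugate of $\lambda$. Put $K=G(\OL)$. The union $K_{\preceq\mu}$ of the double cosets $Kt^{\lambda}K$ with $\lambda\in\Sigma$ is closed in the loop group $G(L)$. For $b\in G(L)$ we therefore obtain a closed reduced subscheme
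$$X_{\preceq\mu}(b)=\{gK\mid g^{-1}b\sigma(g)\in K_{\preceq\mu}\}$$
of the affine Grassmannian $X=G(L)/K$, the closed affine Deligne-Lusztig variety. Using $Kt^\mu K$ in place of $K_{\preceq\mu}$ gives its open subscheme $X_\mu(b)$. The group $J=\{g\in G(L)\mid g^{-1}b\sigma(g)=b\}$ acts on both. Replacing $b$ by another element of its $\sigma$-conjugacy class $[b]$ only translates these varieties inside $X$.

For a standard Levi subgroup $M$, let $\pi_1(M)$ be $X_*(A)$ modulo the coroots of $M$. Let $\kappa_M:M(L)\to\pi_1(M)$ be the Kottwitz homomorphism, which is trivial on $M(\OL)$ and sends $t^\lambda$ to the class of $\lambda$. The function $\kappa_G$ is locally constant on $X$. Let $\nu\in X_*(A)_{\mathbb{Q}}$ be the dominant Newton point of $b$, and $M_b$ its centralizer. We represent $[b]$ by an element $b\in M_b(L)$ whose Newton homomorphism is $\nu$ itself. If $[b]=[t^\mu]$, we take $b=t^\mu$.

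We always assume $X_{\preceq\mu}(b)\neq\emptyset$. Then $\kappa_G(b)=\mu$ in $\pi_1(G)$, and Mazur's inequality \cite{RR} says that
\begin{equation}\label{mazur}
\mu-\nu=\sum_{\alpha\in\Delta}c_\alpha\alpha^\vee\qquad\text{with }c_\alpha\in\mathbb{Q}_{\geq0}.
\end{equation}
The pair $(\mu,b)$ is Hodge-Newton indecomposable if $\kappa_M(b)\neq\mu$ in $\pi_1(M)$ for every standard Levi subgroup $M$ with $M_b\subseteq M\subsetneq G$. Our aim is a new proof of the following result, which is \cite[Theorem 2]{V}.

\begin{thm}[Viehmann]\label{main}
Suppose that $\Phi$ is irreducible and that $(\mu,b)$ is Hodge-Newton indecomposable.
\begin{enumerate}
\item Exactly one of the following holds.
\begin{enumerate}
\item[(a)] $\kappa_M(b)\neq\mu$ for every proper standard Levi subgroup $M$ with $b\in M(L)$.
\item[(b)] $[b]=[t^\mu]$ and $t^\mu$ is central.
\end{enumerate}
\item In case {\rm (a)}, the map $\kappa_G:\pi_0(X_{\preceq\mu}(b))\to\pi_1(G)$ is bijective.
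\item In case {\rm (b)}, $X_\mu(b)=X_{\preceq\mu}(b)$ is the discrete set $J/(J\cap K)=G(F)/G(\mathcal{O}_F)$.
\end{enumerate}
\end{thm}

The difficulty lies in (2). Its proof in \cite{V} consists of a computation with lattices for superbasic $b$, a reduction to that case by means of explicit \'etale covers, and a construction of curves which goes through the types of root systems. Chen, Kisin and Viehmann \cite{CKV} and Nie \cite{N1} extended the theorem to unramified groups. Nie replaces the lattice computation by Deligne-Lusztig reduction, using the theorem of He and Nie on minimal length elements \cite{HN}, and obtains the curves from a study of weakly dominant coweights. He and Zhou \cite{HZ} apply the reduction method at parahoric level. For $p$-adic fields, Gleason, Lim and Xu \cite{GLX} treat all groups and parahoric levels by means of moduli spaces of $p$-adic shtukas.

We stay in the setting of \cite{V} and use none of these results. The inputs are Kottwitz's classification of $\sigma$-conjugacy classes, the inequality (\ref{mazur}), Lang's theorem, basic facts on Iwahori subgroups, and highest weight theory. Lemma \ref{contract} connects every point to a $J$-translate of some $t^\lambda K$. Lemma \ref{line} connects two neighbouring points $t^\lambda K$ as soon as four coweights lie in $\Sigma$. This one criterion replaces both the lattice computation and the commutator computations in \cite{V}. We apply it first to a highest root, which takes care of the superbasic case (Lemma \ref{descent}). We then apply it to a set of roots supplied by the Poincar\'e-Birkhoff-Witt theorem (Proposition \ref{join}).

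Several ideas are borrowed. The overall plan and the short arguments for (1) and (3) are Viehmann's. So are the idea of lifting a contraction through a Lang map and the translation trick in the proof of (2). The passage to a minimal Levi subgroup goes back to \cite[5.9]{GHKR}. The decomposition of $X$ in Lemma \ref{contract} is used by Nie \cite{N2} to study irreducible components. Chen and Nie \cite[\S2.2]{CN} prove a close analogue of that lemma for Kisin varieties, where the Lang map is bijective. The lines in Lemma \ref{line} are images of those used in Deligne-Lusztig reduction. To our knowledge, the criterion in this form and its two applications are new.

\section{Connected components}
\subsection{Notation and a normal form for $b$}\label{notation}
From Kottwitz's classification \cite{K1,K2} we need the following facts. The class $[b]$ is determined by $\nu$ and $\kappa_G(b)$, and it has a representative as in the introduction. If this representative lies in a standard Levi subgroup $M$, then $\kappa_M(b)=\nu$ in $\pi_1(M)\otimes\mathbb{Q}$. Finally, if $\dot w\in G(k)$ represents $w\in W$, then the Newton homomorphism of $t^\eta\dot w$ is the average of $\eta$ over the powers of $w$.

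The set $\Sigma$ is the set of weights of the irreducible representation $V$ with highest weight $\mu$ of the complex dual group of $G$. In particular it is $W$-stable, and for $\alpha\in\Phi$
\begin{equation}\label{sat}
\lambda\in\Sigma,\quad\la\alpha,\lambda\ra>0\quad\Longrightarrow\quad\lambda-\alpha^\vee\in\Sigma .
\end{equation}
We fix a $W$-invariant Euclidean norm on $X_*(A)_{\mathbb{R}}$. It satisfies
\begin{equation}\label{norm}
|v-\alpha^\vee|^2=|v|^2-(\la\alpha,v\ra-1)\,|\alpha^\vee|^2 .
\end{equation}
A root $\beta$ of a Levi subgroup $M\supseteq A$ is \emph{long in $M$} if it has maximal length in its irreducible component of the root system $\Phi_M$ of $M$. Then $|\la\alpha,\beta^\vee\ra|\leq1$ for all $\alpha\in\Phi_M\setminus\{\pm\beta\}$. A coweight $\lambda$ is \emph{$M$-minuscule} if $|\la\alpha,\lambda\ra|\leq1$ for all $\alpha\in\Phi_M$. Every class in $\pi_1(M)$ contains exactly one orbit of $M$-minuscule coweights under the Weyl group $W_M$. For these standard facts see \cite[VI, \S1 and VIII, \S7]{Bou}.

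\begin{lemma}\label{normal}
There are a standard parabolic subgroup $P=MN$ and an element $t^\eta\dot w\in[b]$ with $w\in W_M$ and $\dot w\in M(k)$ such that
\begin{enumerate}
\item the $W_M$-average of $\eta$ is $\nu$;
\item $\eta+wx=x+\nu$ for some $x\in X_*(A)_{\mathbb{Q}}$ with $0<\la\alpha,x\ra<1$ for all $\alpha\in\Phi_M^+$;
\item $w$ fixes no root of $M$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider pairs of a standard Levi subgroup $M$ and a lift $\eta\in X_*(A)$ of $\kappa_G(b)$ that satisfy (1). One such pair consists of $M_b$ and a lift of $\kappa_{M_b}(b)$. Choose a pair with $M$ minimal. The affine Weyl group of $M$ is transitive on alcoves. So after changing $\eta$ by an element of the coroot lattice of $M$, we find $w\in W_M$ such that $v\mapsto\eta+wv$ preserves the alcove given by $0<\la\alpha,v\ra<1$ for $\alpha\in\Phi_M^+$. Then $v\mapsto\eta+wv-\nu$ preserves the intersection of this alcove with the span of $\Phi_M^\vee$, and fixes its barycenter $x$. This proves (2). By (2), the average of $\eta$ over the powers of $w$ is $\nu$. Hence $t^\eta\dot w\in[b]$.

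Suppose that $w$ fixes $\alpha\in\Phi_M$. Choose $u\in W_M$ such that $u\alpha$ is $M$-dominant. The stabilizer of $u\alpha$ in $W_M$ is $W_{M'}$ for a standard Levi subgroup $M'\subsetneq M$, and it contains $uwu^{-1}$. The average of $u\eta$ over the powers of $uwu^{-1}$ is $u\nu=\nu$, so its $W_{M'}$-average is $\nu$ too. The pair $(M',u\eta)$ contradicts the minimality of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{main} (1)}\label{part1}
Here $b$ is as in the introduction. Let $M$ be any standard Levi subgroup with $b\in M(L)$. The element $\mu-\kappa_M(b)$ lies in the kernel of $\pi_1(M)\to\pi_1(G)$, which is free on the simple coroots outside $M$. Its coordinates are the numbers $c_\alpha$ from (\ref{mazur}). Thus $\kappa_M(b)=\mu$ if and only if $c_\alpha=0$ for all $\alpha\in\Delta\setminus\Phi_M$. In particular, (a) holds if all $c_\alpha$ are positive.

Suppose that $c_\alpha=0$ for some $\alpha$. By indecomposability, the maximal standard Levi subgroup omitting $\alpha$ does not contain $M_b$. Hence $\la\alpha,\nu\ra=0$, and
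$$0\leq\la\alpha,\mu\ra=\sum_{\beta\in\Delta\setminus\{\alpha\}}c_\beta\la\alpha,\beta^\vee\ra.$$
No term on the right is positive, so $c_\beta=0$ for every neighbour $\beta$ of $\alpha$. Since the Dynkin diagram is connected, $c_\beta=\la\beta,\nu\ra=0$ for all $\beta\in\Delta$. So $\mu=\nu$ is central and (b) holds. In case (b) we have $b=t^\mu$, and (a) fails for $M=A$. This proves (1), and shows that (a) holds exactly when all $c_\alpha$ are positive.\qed

\subsection{Proof of Theorem \ref{main} (3)}
For central $b=t^\mu$ we have $\Sigma=\{\mu\}$ and $J=G(F)$. Both varieties consist of the $gK$ with $g^{-1}\sigma(g)\in K$. Lang's theorem for $K$ gives $h\in K$ with $g^{-1}\sigma(g)=h^{-1}\sigma(h)$, that is, $gh^{-1}\in G(F)$. So the varieties equal $G(F)/G(\mathcal{O}_F)$. This set is discrete because each Schubert variety has only finitely many $k$-points.\qed

\subsection{Transitivity of $J\cap P(L)$ on the components}\label{trans}
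From now on $P=MN$, $x$ and $b=t^\eta\dot w$ are as in Lemma \ref{normal}. We no longer assume that $\Phi$ is irreducible or that $(\mu,b)$ is indecomposable. Put $Y=X_{\preceq\mu}(b)$, and write $y\sim y'$ if $y$ and $y'$ are points of the same connected component of $Y$. Let $p_\lambda=t^\lambda K$ and $b(\lambda)=\eta+w\lambda$. Then
\begin{equation}\label{fixed}
p_\lambda\in Y\iff b(\lambda)-\lambda\in\Sigma,
\qquad\text{and}\qquad
b(\lambda)-x=\nu+w(\lambda-x).
\end{equation}
We denote the class of $\lambda$ in $\pi_1(M)$ by $\bar\lambda$. The set of $M$-dominant $M$-minuscule coweights is
$$\Lambda=\{\lambda\in X_*(A)\mid\la\alpha,\lambda-x\ra<1\text{ for all }\alpha\in\Phi_M\}.$$
It maps bijectively to $\pi_1(M)$. As $\nu$ is central in $M$, (\ref{fixed}) gives $b(\Lambda)=\Lambda$.

Let $\Phi_N=\Phi^+\setminus\Phi_M$ and $\zeta=\sum_{\alpha\in\Phi_N}\alpha^\vee$. The coweight $\zeta$ is central in $M$, positive on $\Phi_N$, and trivial in $\pi_1(G)$. Everything said so far remains true if a multiple of $\zeta$ is added to $x$.

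\begin{prop}\label{reach}
For every $y\in Y$ there are $\lambda\in\Lambda$ and $j\in J\cap P(L)$ such that $y\sim jp_\lambda$ and $j$ fixes $p_{\lambda-m\zeta}$ for all large integers $m$.
\end{prop}

The proof uses three lemmas. Let $U_\alpha$ denote the root subgroups. For $r>0$ let $H_r\subset P(L)$ be generated by the kernels of $A(\OL)\to A(\OL/t^n)$ for $n\geq r$ and by the groups
$$U_\alpha(t^n\OL)\qquad\text{with }\alpha\in\Phi_M\cup\Phi_N\text{ and }n-\la\alpha,x\ra\geq r.$$
This is the intersection of $P(L)$ with a Moy-Prasad subgroup at $x$, see \cite{MP}. Put $H=\bigcup_{r>0}H_r$. The $H_r$ are normal in $H$, the quotients $H/H_r$ are smooth connected unipotent groups defined over $k$, and $H$ is their inverse limit. In this way we view $H$ as an affine group scheme over $\kb$.

The group $H\cap M(L)$ is the pro-unipotent radical of an Iwahori subgroup of $M(L)$. If $x$ is replaced by $x-m\zeta$ with $m\to\infty$, this group does not change, while the groups $H\cap N(L)$ exhaust $N(L)$. Now use the Iwasawa decomposition $G(L)=N(L)M(L)K$ and the Bruhat decomposition of $M(L)$. They show that any given point of $X$ has the form $hp_\lambda$ with $h\in H$ and $\lambda\in X_*(A)$, for a suitable choice of $x$.

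\begin{lemma}\label{contract}
Let $h\in H$ and $hp_\lambda\in Y$. Then $p_\lambda\in Y$, and $hp_\lambda\sim jp_\lambda$ for some $j\in J\cap H$.
\end{lemma}
\begin{proof}
The map $\phi(g)=b\sigma(g)b^{-1}$ sends $U_\alpha(t^n\OL)$ to $U_{w\alpha}(t^{n'}\OL)$, where $n'=n+\la w\alpha,\eta\ra$. By Lemma \ref{normal} (2),
$$n'-\la w\alpha,x\ra=n-\la\alpha,x\ra+\la\alpha,\nu\ra .$$
As $\la\alpha,\nu\ra\geq0$ on $\Phi_M\cup\Phi_N$, we get $\phi(H_r)\subseteq H_r$. Consider the Lang map $f:H\to H$, $f(g)=g^{-1}\phi(g)$. On $H/H_r$ the endomorphism $\phi$ has zero differential. Hence all orbit maps $g\mapsto g^{-1}a\phi(g)$ are \'etale, all orbits are open, and by connectedness there is only one. Thus $f$ induces on $H/H_r$ the quotient map by the finite group of $\phi$-fixed points, which is finite \'etale. Passing to the limit, $f$ is integral and flat.

For $g\in H$ we have $gp_\lambda\in Y$ if and only if $f(g)$ lies in the closed set
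$$Z=\{a\in H\mid t^{-\lambda}abt^\lambda\in K_{\preceq\mu}\}.$$
Choose an integer $d>0$ with $\chi=dx\in X_*(A)$. Let $z\in\kb^\times$ act on $G(L)$ by the automorphism $(z*g)(t)=\chi(z)^{-1}g(z^dt)\chi(z)$. It preserves $K$, and it changes $b$ and each $t^{\lambda'}$ only by a factor in $A(\kb)$. So it preserves $K_{\preceq\mu}$. It sends $U_\alpha(ct^n)$, for $c\in\kb$, to $U_\alpha(z^{d(n-\la\alpha,x\ra)}ct^n)$. Hence it preserves $H$ and $Z$, and contracts $H$ to $1$ as $z\to0$. Therefore $z\mapsto z*f(h)$ extends to a morphism $\psi:\mathbb{A}^1\to Z$ with $\psi(0)=1$. In particular $1\in Z$, which means $p_\lambda\in Y$.

The fiber product $\{(z,g)\in\mathbb{A}^1\times H\mid f(g)=\psi(z)\}$ is integral and flat over $\mathbb{A}^1$. Let $C$ be an irreducible component through $(1,h)$. Its image in $\mathbb{A}^1$ is dense by flatness and closed by integrality. So $C$ contains a $\kb$-point $(0,j)$, and $f(j)=1$ says that $j\in J$. The morphism $(z,g)\mapsto gp_\lambda$ maps $C$ onto an irreducible subset of $Y$ containing $hp_\lambda$ and $jp_\lambda$.
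\end{proof}

All remaining curves come from the next lemma.

\begin{lemma}\label{line}
Let $M'\supseteq M$ be a Levi subgroup of $G$, not necessarily standard. Let $\lambda,\lambda'\in X_*(A)$ be such that $\lambda'-\lambda=\beta^\vee$ for a root $\beta$ that is long in $M'$. Suppose that
$$b(\lambda_1)-\lambda_2\in\Sigma\qquad\text{for all }\lambda_1,\lambda_2\in\{\lambda,\lambda'\}.$$
Then $p_\lambda\sim p_{\lambda'}$.
\end{lemma}
\begin{proof}
Choose a system of positive roots in $\Phi_{M'}$ for which $\beta$ is the highest root of its component. The inequalities $0<\la\alpha,v-\lambda\ra<1$, for $\alpha$ in this system, define an alcove of $M'$ with $\lambda$ in its closure. One of its walls is $\la\beta,v-\lambda\ra=1$, and the reflection $s$ in this wall exchanges $\lambda$ and $\lambda'$. Let $I\subset M'(L)$ be the Iwahori subgroup of this alcove, so that $I\subset t^\lambda Kt^{-\lambda}$. The parahoric subgroup $Q=I\cup IsI$ is $\sigma$-stable, and $Q/I\cong\mathbb{P}^1$. Thus $Qp_\lambda$ is connected, and it contains $p_\lambda$ and $p_{\lambda'}$.

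It remains to see that $Qp_\lambda\subseteq Y$. For every $u$ in the extended affine Weyl group of $M'$ one has $sIu\subseteq IuI\cup IsuI$ and $uIs\subseteq IuI\cup IusI$, see \cite{IM}. So for $g\in Q$, the element $g^{-1}b\sigma(g)\in QbQ$ lies in $Is_2bs_1I$ for some $s_1,s_2\in\{1,s\}$. With $\lambda_i=s_i(\lambda)$ we obtain
\[t^{-\lambda}g^{-1}b\sigma(g)t^\lambda\in Kt^{-\lambda}s_2bs_1t^\lambda K=Kt^{b(\lambda_1)-\lambda_2}K\subseteq K_{\preceq\mu}.\qedhere\]
\end{proof}

\begin{lemma}\label{descent}
If $p_\lambda\in Y$, then $p_\lambda\sim p_{\lambda_0}$ for some $\lambda_0\in\Lambda$.
\end{lemma}
\begin{proof}
Put $v=\lambda-x$. We use induction on $|v|$, which ranges over a discrete set. Suppose that $\lambda\notin\Lambda$. No root of $M$ takes an integer value on $v$. So the roots that are positive on $v$ form a positive system in $\Phi_M$, and the highest root $\theta$ of some component satisfies $\la\theta,v\ra>1$. By (\ref{norm}) we have $|v-\theta^\vee|<|v|$. It therefore suffices to show that $p_\lambda\sim p_{\lambda-\theta^\vee}$.

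We apply Lemma \ref{line} with $M'=M$ and $\beta=-\theta$. By (\ref{fixed}), $\varepsilon=b(\lambda)-\lambda$ lies in $\Sigma$ and equals $\nu+wv-v$. The other three coweights to be checked are
$$\varepsilon+\theta^\vee,\qquad\varepsilon-w\theta^\vee,\qquad\varepsilon+\theta^\vee-w\theta^\vee .$$
Among the roots in its component, $\theta$ is the only one with maximal value on $v$. The roots $w^{\pm1}\theta$ lie in that component, and they differ from $\theta$ by Lemma \ref{normal} (3). Hence
$$\la-\theta,\varepsilon\ra=\la\theta-w^{-1}\theta,v\ra>0,\qquad\la w\theta,\varepsilon\ra=\la\theta-w\theta,v\ra>0 ,$$
and the first two coweights lie in $\Sigma$ by (\ref{sat}). For the third it is enough, again by (\ref{sat}), that
$$\la w\theta,\varepsilon+\theta^\vee\ra=\la\theta-w\theta,v\ra+\la w\theta,\theta^\vee\ra$$
be positive. This is clear if the last term is non-negative. If it is $-1$, then $w\theta$ is negative on $v$ because $\theta^\vee$ is dominant for our positive system, so the first term exceeds $1$. If it is $-2$, then $w\theta=-\theta$ and the first term exceeds $2$.
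\end{proof}

\begin{proof}[Proof of Proposition \ref{reach}]
Choose $x$ such that $y\in Hp_{\lambda'}$ for some $\lambda'$. Lemmas \ref{contract} and \ref{descent} give $j\in J\cap H$ and $\lambda\in\Lambda$ with $y\sim jp_{\lambda'}\sim jp_\lambda$. The group $U_\alpha(t^n\OL)$ fixes a point $p_\delta$ if $n\geq\la\alpha,\delta\ra$. So $H$ fixes $p_\delta$ if $\la\alpha,\delta-x\ra<1$ for all $\alpha\in\Phi_M\cup\Phi_N$. This holds for $\delta=\lambda-m\zeta$ with $m$ large.
\end{proof}

We also recover the transitivity statement of \cite{V}. It is not needed below.

\begin{cor}
The group $J\cap P(L)$ acts transitively on $\pi_0(Y)$.
\end{cor}
\begin{proof}
By Proposition \ref{reach} it suffices to show that $p_\lambda\in(J\cap M(L))p_0$ for $\lambda\in\Lambda$. In the extended affine Weyl group of $M$, the stabilizer of the alcove of $x$ is isomorphic to $\pi_1(M)$, and so is abelian. It contains $t^\eta w$ and an element sending $0$ to $\lambda$. Represent the latter by $g\in t^\lambda M(k)$. Then $g^{-1}b\sigma(g)\in A(\kb)b$. By Lang's theorem for $A$ with Frobenius $w\sigma$, the coset $gA(\kb)$ meets $J$.
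\end{proof}

\subsection{Proof of Theorem \ref{main} (2)}
Only the next proposition uses the positivity of the coefficients in (\ref{mazur}).

\begin{prop}\label{join}
Suppose that $c_\alpha>0$ for all $\alpha\in\Delta$. Then $p_\lambda\in Y$ for all $\lambda\in\Lambda$, and $p_\lambda\sim p_{\lambda'}$ whenever $\lambda,\lambda'\in\Lambda$ have the same image in $\pi_1(G)$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main} (2)]
By Section \ref{part1} all $c_\alpha$ are positive. Let $y\in Y$, and take $j$, $\lambda$ and a large $m$ as in Proposition \ref{reach}. The coweight $\lambda-m\zeta$ lies in $\Lambda$ and has the same image in $\pi_1(G)$ as $\lambda$. So Proposition \ref{join} gives
$$y\sim jp_\lambda\sim jp_{\lambda-m\zeta}=p_{\lambda-m\zeta}.$$
Thus $\lambda\mapsto p_\lambda$ induces a surjection $\Lambda\to\pi_0(Y)$. By Proposition \ref{join} it factors through the surjection $\Lambda\to\pi_1(G)$. The resulting map $\pi_1(G)\to\pi_0(Y)$ is a surjective section of $\kappa_G$, so $\kappa_G$ is bijective.
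\end{proof}

\begin{proof}[Proof of Proposition \ref{join}]
Let $\bar\Sigma$ be the image of $\Sigma$ in $\pi_1(M)$. By (\ref{sat}) and (\ref{norm}), an element of smallest norm in a fiber of $\Sigma\to\bar\Sigma$ is $M$-minuscule. Hence $\Sigma$ contains every $M$-minuscule coweight whose class is in $\bar\Sigma$. A difference of two elements of $\Lambda$ is $M$-minuscule, and $b(\Lambda)=\Lambda$. So for $\lambda_1,\lambda_2\in\Lambda$,
\begin{equation}\label{classes}
b(\lambda_1)-\lambda_2\in\Sigma\iff\bar\eta+\bar\lambda_1-\bar\lambda_2\in\bar\Sigma .
\end{equation}
Since $Y\neq\emptyset$, Proposition \ref{reach} shows that $p_\lambda\in Y$ for one $\lambda\in\Lambda$. By (\ref{fixed}) and (\ref{classes}) we conclude that $\bar\eta\in\bar\Sigma$, and then that $p_\lambda\in Y$ for all $\lambda\in\Lambda$.

Let $\Gamma$ be the set of $\delta\in X_*(A)$ such that $p_\lambda\sim p_{\lambda'}$ for all $\lambda,\lambda'\in\Lambda$ with $\bar\lambda'-\bar\lambda=\bar\delta$. It is a subgroup containing the coroots of $M$. We must show that it contains all simple coroots of $G$. Let $E\neq0$ be the sum of the weight spaces of $V$ whose weights have class $\bar\eta$. For $\gamma\in\Phi^+$ let $e_\gamma$ be a root vector of weight $\gamma^\vee$ in the Lie algebra of the dual group.

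\smallskip
{\bf Claim.} {\it If $\gamma\in\Phi^+$ and $e_\gamma E\neq0$, then $\gamma^\vee\in\Gamma$.}
\smallskip

We first deduce the proposition. Let $\xi\in E$ be a non-zero vector of weight $\varepsilon$, and let $\mathcal{U}$ be the enveloping algebra of the span of all $e_\gamma$. Order the $e_\gamma$ so that those which kill $E$ stand on the right. By the Poincar\'e-Birkhoff-Witt theorem, $\mathcal{U}\xi$ is spanned by monomials in the remaining $e_\gamma$ applied to $\xi$. By the claim, all weights of $\mathcal{U}\xi$ thus lie in $\varepsilon+\Gamma$.

Now apply simple root vectors to $\xi$ one after another, keeping the result non-zero for as long as possible. This ends at a highest weight vector. So $\mathcal{U}\xi$ has a chain of weights
$$\varepsilon,\quad\varepsilon+\alpha_1^\vee,\quad\dotsc,\quad\varepsilon+\alpha_1^\vee+\dotsb+\alpha_l^\vee=\mu\qquad(\alpha_i\in\Delta),$$
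and each $\alpha_i^\vee$ lies in $\Gamma$. Since $\varepsilon-\nu$ is in the span of $\Phi_M^\vee$, a simple root $\alpha\notin\Phi_M$ occurs exactly $c_\alpha>0$ times among the $\alpha_i$. Hence $\Gamma$ contains all simple coroots.

It remains to prove the claim. We may assume $\gamma\notin\Phi_M$. Let $M'\supset M$ be the Levi subgroup with roots $\Phi\cap(\mathbb{Q}\Phi_M+\mathbb{Q}\gamma)$. The simple roots of $\Phi_{M'}\cap\Phi^+$ are those of $M$ and one further root $\alpha\in\Phi^+$. The class $\bar\gamma^\vee$ is a multiple of $\bar\alpha^\vee$, so it suffices to show that $\alpha^\vee\in\Gamma$. Let $\lambda,\lambda'\in\Lambda$ with $\bar\lambda'-\bar\lambda=\bar\alpha^\vee$. We check the two hypotheses of Lemma \ref{line}.

\emph{The difference $\lambda'-\lambda$ is the coroot of a root that is long in $M'$.} Consider the positive roots that are long in $M'$ and not in $\Phi_M$. The highest root of the component of $\alpha$ is one of them. Choose such a root $\beta$ with $\beta^\vee$ of minimal height. If $\beta\neq\alpha$, there is a simple root $\alpha'$ of $M'$ with $\la\alpha',\beta^\vee\ra=1$. Then $s_{\alpha'}\beta$ is positive and long, with coroot $\beta^\vee-\alpha'^\vee$. By minimality it lies in $\Phi_M$, which forces $\alpha'=\alpha$. In either case $\bar\beta^\vee=\bar\alpha^\vee$. Now $\beta^\vee$ and $\lambda'-\lambda$ are $M$-minuscule and have the same class, so they are $W_M$-conjugate.

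\emph{The four coweights lie in $\Sigma$.} By (\ref{classes}) this amounts to $\bar\eta\pm\bar\alpha^\vee\in\bar\Sigma$. Up to a scalar, $e_\gamma$ is an iterated bracket of simple root vectors for $M'$ in which $e_\alpha$ occurs. The simple root vectors for $M$ preserve $E$. So $e_\gamma E\neq0$ implies $e_\alpha E\neq0$, and there is $\varepsilon\in\Sigma$ of class $\bar\eta$ with $\varepsilon+\alpha^\vee\in\Sigma$. This gives the plus sign. If $\la\alpha,u\varepsilon\ra>0$ for some $u\in W_M$, then $u\varepsilon-\alpha^\vee\in\Sigma$ by (\ref{sat}). Otherwise all the numbers $\la\alpha,u\varepsilon\ra$ vanish, because their average is $\la\alpha,\nu\ra\geq0$. Then $\varepsilon-\alpha^\vee=s_\alpha(\varepsilon+\alpha^\vee)\in\Sigma$. This gives the minus sign.

Lemma \ref{line} now yields $p_\lambda\sim p_{\lambda'}$, which proves the claim.
\end{proof}

\section{An example in type $G_2$}
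The proof of Proposition \ref{join} finds curves for a generating set of coroots, which need not be the set of simple coroots. The following example shows why this freedom matters.

Let $G$ be of type $G_2$, with simple roots numbered so that $\la\alpha_1,\alpha_2^\vee\ra=-3$. Take
$$\nu=5\alpha_1^\vee+3\alpha_2^\vee,\qquad b=t^\nu,\qquad\mu=\nu+\alpha_1^\vee+\alpha_2^\vee .$$
The simple roots take the values $(1,1)$ on $\nu$ and $(0,2)$ on $\mu$. So $M=A$, and we are in case (a) of Theorem \ref{main}. The coweight $\nu+\alpha_2^\vee=s_{\alpha_1}(\mu+\alpha_1^\vee)$ is not in $\Sigma$. For $g=U_{\alpha_2}(zt^{-1})$ with $z\in\kb^\times$, a computation in $SL_2$ gives
$$g^{-1}b\sigma(g)=U_{\alpha_2}(z^q-zt^{-1})\,t^\nu\in Kt^{\nu+\alpha_2^\vee}K .$$
Hence the line in direction $\alpha_2$ from $p_0$ to $p_{-\alpha_2^\vee}$ is not contained in $Y$. The proof of Proposition 9 in the July 2006 version of \cite{V} treats one simple root at a time and would use this line, so it needs an adjustment in this case.

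On the other hand, $\alpha_1^\vee$ and $\alpha_1^\vee+\alpha_2^\vee$ are coroots of long roots. The coweights $\nu\pm\alpha_1^\vee$ and $\nu\pm(\alpha_1^\vee+\alpha_2^\vee)$ lie in $\Sigma$ by (\ref{sat}). So Lemma \ref{line} joins the two points in two steps, $p_0\sim p_{\alpha_1^\vee}\sim p_{-\alpha_2^\vee}$.

\end{document}
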